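\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Rep}{Rep}
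\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\HH}{H}

\begin{document}
\title{On relative Witt groups and projective actions on multifusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, Johnson-Freyd, Ostrik and Yu proved that the Witt group
over $\Rep(G)$ is canonically $\W\oplus\HH^4(G,\K^\times)$. We give a short
proof which uses Morita theory and Shapiro's lemma in place of the theory of
graded extensions. An action of $G$ on a Drinfeld center is induced by an action
up to scalars on a multifusion category, and these scalars give the class in
$\HH^4(G,\K^\times)$.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic zero, $G$ is
a finite group, and $\E=\Rep(G)$. Non-degenerate braided fusion categories over
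$\K$, taken modulo Drinfeld centers, form the Witt group $\W$ of \cite{DMNO}.
Categories with M\"uger center $\E$ form in the same way the relative Witt group
$\W(\E)$ of \cite{DNO}. The cokernel of $\W\to\W(\E)$ measures the failure of
M\"uger's minimal extension conjecture over $\E$, see \cite{OY,JR}. Our purpose
is to give a simpler proof of the following result.

\begin{theo}[{\cite[Theorem 1.1]{JOY}}]\label{main}
The abelian groups $\W(\E)$ and $\W\oplus\HH^4(G,\K^\times)$ are canonically
isomorphic.
\end{theo}

\begin{remk}
The statement was conjectured in \cite[Conjecture 4.3]{JR}, and D\'ecoppet
obtained a bijection of sets by means of fusion $2$-categories, see
\cite[Remark 1.2]{JOY}. The proof in \cite{JOY} extends the Brauer--Picard and
obstruction theory of \cite{ENO1} to graded categories that violate the pentagon
axiom. It also needs a rigidity criterion, the description and the recognition
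of centers of graded fusion categories, and Opolka's theorem on inflation. None
of these is used below.
\end{remk}

As in \cite{JOY}, we first split off $\W$. What remains is to classify
$G$-actions on Drinfeld centers $\B$. A Lagrangian algebra $L_0\in\B$ presents
$\B$ as the center of a fusion category, but $G$ need not preserve $L_0$. We use
instead the algebra $\prod_{g\in G}g(L_0)$, which is always equivariant. It
presents $\B$ as the center of a \emph{multifusion} category $\A$ whose unit has
$|G|$ summands. The action lifts to $\A$ up to a $3$-cocycle with values in the
torus $T=\mathrm{Map}(G,\K^\times)/\K^\times$, and Shapiro's lemma gives
\[
\HH^3(G,T)\cong\HH^4(G,\K^\times).
\]
If the cocycle is a coboundary, then $G$ acts on $\A$, and a single Morita
equivalence shows that the class of $\B$ is trivial. Every cohomology class is
realized by vector spaces graded by a finite groupoid. The proof also yields:

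\begin{coro}\label{extra}
\begin{enumerate}
\item[(i)] The isomorphism of Theorem \ref{main} commutes with restriction along
any homomorphism of finite groups.
\item[(ii)] There is a finite abelian group $K$, depending only on $G$, such
that each element of the summand $\HH^4(G,\K^\times)$ is the class of
$\cZ(\vvec_K)^G$ for some action of $G$ on $\cZ(\vvec_K)$.
\end{enumerate}
\end{coro}

\begin{remk}
Several ingredients have precedents. Lemma \ref{full} is essentially known, see
\cite{KR,DKR} and \cite[Proposition 4.8]{DMNO}, and compare \cite{SY} for the
non-semisimple case. Proposition \ref{recon} is a variant of the full
faithfulness of the center \cite[Theorem 1.1]{ENO1}, \cite{KZ}. We prove both,
borrowing from \cite{KR,ENO1,ENO2} the idea of splitting a Lagrangian algebra
into indecomposable factors. The translates $g(L_0)$ are used in \cite{BJ} to
compute fusion rules of graded extensions. Our cocycle is modeled on the
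Teichm\"uller cocycle \cite{EM}, and Lemma \ref{trivial} is an analogue of the
last assertion of \cite[Theorem 3.2]{OY}. Realizing a cohomology class by
killing it in a finite extension is the idea of \cite{WWW}, also used in
\cite{JOY}; see \cite{Ta} for the use of abelian extensions.
\end{remk}

Section \ref{prelim} lists the standard facts that we use. Section \ref{split}
splits off $\W$ and gives a criterion for a class to be trivial. Projective
actions are the subject of Section \ref{proj}, and the proof is completed in
Section \ref{iso}.

\section{Preliminaries}\label{prelim}

Our general reference is \cite{EGNO}. Module categories are left, finite and
semisimple, and $\Q(\M)$ is a set of representatives of the simple objects of
$\M$. Actions on braided categories preserve the braiding. All constructions in
this section are natural with respect to equivalences and to isomorphisms
between equivalences.

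\subsection{Morita theory}

\emph{All multifusion categories are assumed indecomposable.} For such a
category $\A$ we write $\one=\bigoplus_{i\in I}\one_i$ with $\one_i$ simple. The
components $\A_{ij}=\one_i\otimes\A\otimes\one_j$ are all nonzero.

For a nonzero $\A$-module category $\M$, let $\A^*_\M$ be the category of module
endofunctors of $\M$, with the opposite of composition as tensor product. It is
multifusion, and the summands of its unit correspond to the indecomposable
summands of $\M$. There is a braided equivalence
\begin{equation}\label{morita}
\cZ(\A)\simeq\cZ(\A^*_\M),\qquad Z\mapsto Z\otimes-,
\end{equation}
see \cite{Sc} and \cite[7.12, 7.16]{EGNO}. For any $o\in I$, right
multiplication is a tensor equivalence
\begin{equation}\label{corner}
\A\simeq\D^*_\M,\qquad\text{where }\D=\A_{oo},\quad
\M=\bigoplus_{j\in I}\M_j,\quad\M_j=\A_{oj},
\end{equation}
see \cite[Theorem 7.12.11]{EGNO}. Here $\D$ is a fusion category, and the
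resulting equivalence $\cZ(\A)\simeq\cZ(\D)$ is $Z\mapsto\one_o\otimes Z$.

We use Ostrik's theorem in the following form \cite[7.10, 7.11]{EGNO}. Let
$\M,\N$ be indecomposable module categories over a fusion category, and let
$M\in\M$ be simple. Then $E\mapsto E(M)$ identifies module functors $\M\to\N$
with objects $N\in\N$ equipped with an algebra map $b:\uEnd(M)\to\uEnd(N)$. The
functor is an equivalence exactly when $b$ is an isomorphism.

\subsection{Lagrangian algebras}\label{lagr}

A connected \'etale algebra $L$ in a non-degenerate braided fusion category $\B$
is \emph{Lagrangian} if $\FPdim(L)^2=\FPdim(\B)$. By a \emph{pair} $(\B,L)$ we
mean such a category $\B$ with an algebra $L$ that is a nonempty finite direct
product of Lagrangian algebras. An equivalence of pairs $(\B,L)\to(\B',L')$
consists of a braided equivalence $\alpha$ and an algebra isomorphism
$\lambda:\alpha(L)\to L'$. An isomorphism
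$(\alpha,\lambda)\to(\alpha',\lambda')$ is a tensor isomorphism
$\tau:\alpha\to\alpha'$ with $\lambda'\circ\tau_L=\lambda$. Note that the
factors of a product $L$ of connected algebras correspond to the primitive
idempotents of $\Hom(\one,L)$, so algebra isomorphisms take factors to factors.

For a multifusion category $\A$, let $R$ be right adjoint to the forgetful
functor $\cZ(\A)\to\A$, and put
\[
L_\A=R(\one)=\prod_{i\in I}R(\one_i),\qquad P(\A)=(\cZ(\A),L_\A).
\]
If $\D$ is a fusion category, then $L_\D$ is Lagrangian and
$\D\simeq\cZ(\D)_{L_\D}$. Conversely, if $L\in\B$ is Lagrangian, then
$(\B,L)\simeq P(\B_L)$. See \cite[Lemma 3.5, Corollary 4.1]{DMNO}. Both
equivalences are natural, so:
\begin{itemize}
\item[$(*)$] $P$ is an equivalence from the $2$-groupoid of fusion categories to
the $2$-groupoid of pairs with a single factor.
\end{itemize}
In general, $R(\one_i)$ corresponds to $L_{\A_{ii}}$ under
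$\cZ(\A)\simeq\cZ(\A_{ii})$, so $P(\A)$ is a pair. Likewise, for
$\emptyset\ne J\subset I$ and $\A_J=\bigoplus_{i,j\in J}\A_{ij}$, projection to
$\A_J$ identifies
\begin{equation}\label{sub}
P(\A_J)\simeq\Big(\cZ(\A),\ \prod_{j\in J}R(\one_j)\Big).
\end{equation}

Let $\M$ be a nonzero module category over a fusion category $\D$. By
(\ref{morita}) we may write $P(\D^*_\M)=(\cZ(\D),L(\M))$. The algebra $L(\M)$ is
the \emph{full center} of $\M$ \cite{Da}. By adjunction, morphisms $Z\to L(\M)$
in $\cZ(\D)$ are morphisms of module functors $Z\otimes-\to\id_\M$, and algebra
maps correspond to actions. In particular, $L(\M)$ acts on each $M\in\M$, which
gives algebra maps $\pi_M:L(\M)\to\uEnd(M)$ in $\D$. Together they form an
isomorphism
\begin{equation}\label{end}
L(\M)\cong\prod_{M\in\Q(\M)}\uEnd(M)\qquad\text{of algebras in }\D,
\end{equation}
see \cite[Section 3]{Sh}. For $\M=\D$ this is the familiar formula
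$R(\one)=\bigoplus_X X\otimes X^*$.

\subsection{The relative Witt group}\label{witt}

As in \cite{DNO,JOY}, a fusion category $\F$ \emph{over} $\E$ carries a braided
functor $\E\to\cZ(\F)$ whose composite to $\F$ is fully faithful, and
$\cZ(\F,\E)$ is the centralizer of $\E$ in $\cZ(\F)$. The group $\W(\E)$ is the
quotient of the monoid of braided fusion categories with M\"uger center $\E$,
under $\boxtimes_\E$, by the submonoid of the categories $\cZ(\F,\E)$.

Equivariantization identifies (braided) fusion categories with $G$-action with
(braided) fusion categories over $\E$, and $\B^G$ has M\"uger center $\E$
exactly when $\B$ is non-degenerate
\cite[Theorem 4.18, Proposition 4.30]{DGNO}. Moreover,
$\B_1^G\boxtimes_\E\B_2^G\simeq(\B_1\boxtimes\B_2)^G$ \cite[2.5]{DNO} and
$\cZ(\D^G,\E)\simeq\cZ(\D)^G$ \cite[Proposition 2.10]{ENO2}.

We therefore regard the elements of $\W(\E)$ as classes $[\B]$ of
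non-degenerate braided fusion categories with $G$-action. The product is
$\boxtimes$ with the diagonal action, and $[\B_1]=[\B_2]$ means that there is a
$G$-equivariant braided equivalence
\begin{equation}\label{relation}
\B_1\boxtimes\cZ(\D_1)\simeq\B_2\boxtimes\cZ(\D_2)
\end{equation}
for some \emph{fusion} categories $\D_1,\D_2$ with $G$-action.

\section{Group homomorphism $\phi_\E$ and trivial classes}\label{split}

Forgetting the action defines a homomorphism $\phi_\E:\W(\E)\to\W$, and the
trivial action defines a section of it. Hence, as observed in \cite{OY},
\begin{equation}\label{splitting}
\W(\E)=\W\oplus\Ker(\phi_\E).
\end{equation}

\begin{lemm}\label{trivial}
Suppose that $G$ acts on a multifusion category $\A$ and permutes the objects
$\one_i$ transitively. Then $[\cZ(\A)]$ is trivial in $\W(\E)$.
\end{lemm}

\begin{proof}
The unit of $\D=\A^G$ has endomorphism algebra $(\K^I)^G=\K$, so $\D$ is a
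fusion category. Let $\D^\op$ be $\D$ with the opposite tensor product, and let
$\C=\A\boxtimes\D^\op$ act on $\M=\A$ by
$(X\boxtimes Y)\otimes M=X\otimes M\otimes Y$. Every $V\in\A$ is a summand of
the equivariant object $\bigoplus_g g(V)$. A nonzero module summand of $\M$ is
therefore a two-sided ideal of $\A$, hence is all of $\A$. So $\M$ is
indecomposable and $\C^*_\M$ is a fusion category.

Let $G$ act on $\C$ through the first factor. The equivariant structure of $Y$
gives isomorphisms
\[
g(X\otimes M\otimes Y)\cong g(X)\otimes g(M)\otimes Y.
\]
By the definition of $\A^G$, they are compatible with tensor products and with
multiplication in $G$. Thus $G$ acts compatibly on $\C$ and $\M$. It then acts
on $\C^*_\M$ by conjugation, and (\ref{morita}) is an equivariant equivalence
\[
\cZ(\A)\boxtimes\cZ(\D^\op)\simeq\cZ(\C^*_\M).
\]
This is a relation of the form (\ref{relation}).
\end{proof}

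\section{Projective actions on multifusion categories}\label{proj}

\subsection{Definitions}

Let $\A$ be a multifusion category, and define the torus $T=T_I$ by
\begin{equation}\label{torus}
1\to\K^\times\to(\K^\times)^I\to T\to1,
\end{equation}
where the first map is diagonal. An element $t\in T$ gives the tensor
automorphism of $\id_\A$ that equals $t_i/t_j$ on $\A_{ij}$, and this
automorphism determines $t$. Central objects lie in $\bigoplus_i\A_{ii}$, so
$P(t)=\id$.

\begin{defi}
A \emph{projective action} of $G$ on $\A$ consists of tensor autoequivalences
$F_g$ and tensor isomorphisms $\mu_{g,h}:F_gF_h\to F_{gh}$ such that
\begin{equation}\label{defect}
\mu_{g,hl}\circ F_g\mu_{h,l}=t(g,h,l)\cdot\big(\mu_{gh,l}\circ\mu_{g,h}F_l\big)
\end{equation}
for some function $t:G^3\to T$, called the \emph{defect}.
\end{defi}

A projective action with $t=1$ is an ordinary action. Since $P(t)=\id$, every
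projective action induces an ordinary action on the pair $P(\A)$.

The functors $F_g$ make $I$ a $G$-set, so (\ref{torus}) is a sequence of
$G$-modules, and $F_g(s_X)=(gs)_{F_g(X)}$ for $s\in T$. Comparing the five
isomorphisms $F_gF_hF_lF_m\to F_{ghlm}$ built from $\mu$ shows that $t$ is a
$3$-cocycle. Multiplying $\mu$ by a cochain $s:G^2\to T$ multiplies $t$ by
$\partial s$, and does not change the action on $P(\A)$. We put
\[
\omega(\A)=\delta[t]\in\HH^4(G,\K^\times),
\]
where $\delta$ is the connecting homomorphism of (\ref{torus}).

\begin{lemm}\label{formal}
Let $\A$ and $\A'$ carry projective actions of $G$.
\begin{enumerate}
\item[(i)] If $J\subset I$ is nonempty and $G$-stable, then
$\omega(\A_J)=\omega(\A)$.
\item[(ii)] $\omega(\A\boxtimes\A')=\omega(\A)+\omega(\A')$.
\item[(iii)] If $G$ acts freely on $I$, then
$\delta:\HH^3(G,T)\to\HH^4(G,\K^\times)$ is bijective.
\end{enumerate}
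\end{lemm}

\begin{proof}
Lift $t$ to a cochain $(\tilde t_i)_{i\in I}$ with values in $(\K^\times)^I$.
Its coboundary is independent of $i$ and represents $\omega(\A)$. The defects of
$\A_J$ and $\A\boxtimes\A'$ lift to $(\tilde t_j)_{j\in J}$ and
$(\tilde t_i\tilde t'_{i'})_{(i,i')\in I\times I'}$, which gives (i) and (ii).
In (iii) the module $(\K^\times)^I$ is coinduced, so its cohomology vanishes in
positive degrees by Shapiro's lemma.
\end{proof}

\subsection{Reconstruction from the center}

We now show that $T$ is all that is lost in passing from $\A$ to $P(\A)$. An
equivalence $E:\M\to\N$ of module categories induces an algebra isomorphism
$L(E):L(\M)\to L(\N)$, which depends only on the isomorphism class of $E$.

\begin{lemm}\label{full}
Let $\D$ be a fusion category.
\begin{enumerate}
\item[(i)] Every Lagrangian algebra $L\in\cZ(\D)$ is isomorphic to $L(\M)$ for
some indecomposable $\D$-module category $\M$.
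\item[(ii)] For indecomposable $\M$ and $\N$, the map $E\mapsto L(E)$ is a
bijection from isomorphism classes of module equivalences $\M\to\N$ to algebra
isomorphisms $L(\M)\to L(\N)$ in $\cZ(\D)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Since $L$ is separable, its right modules in $\D$ form a semisimple
$\D$-module category. Let $\M$ be an indecomposable summand of it. For $M\in\M$,
the half-braiding of $L$ gives a map $L\otimes M\cong M\otimes L\to M$. Since
$L$ is commutative, this is an action by morphisms of right $L$-modules. It is
natural in $M$, and it is a morphism of module functors by the hexagon axiom. We
obtain an algebra map $L\to L(\M)$. This map is injective, because a connected
\'etale algebra is simple as a module over itself. Both algebras have dimension
$\FPdim(\D)$, so it is an isomorphism.

(ii) Fix $M\in\Q(\M)$. By (\ref{end}), an algebra isomorphism
$\lambda:L(\M)\to L(\N)$ determines a unique $N\in\Q(\N)$ and algebra
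isomorphism $b:\uEnd(M)\to\uEnd(N)$ with $\pi_N\lambda=b\pi_M$. Consider the
maps
\[
[E]\longmapsto\lambda=L(E),\qquad\lambda\longmapsto(N,b).
\]
Their composite sends $E$ to $N\cong E(M)$, with $b$ induced by $E$. It is
bijective by Ostrik's theorem, since the automorphisms of $N$ are scalars and
act trivially on $\uEnd(N)$. The second map is injective. Indeed, $\lambda$ is a
morphism of module functors $L(\M)\otimes-\to\id_\N$. As $N$ generates $\N$,
this morphism is determined by its value at $N$, that is, by $\pi_N\lambda$.
Hence the first map is bijective.
\end{proof}

\begin{prop}\label{recon}
\begin{enumerate}
\item[(i)] Every pair is equivalent to $P(\A)$ for some multifusion category
$\A$.
\item[(ii)] Every equivalence $P(\A)\to P(\A')$ is isomorphic to $P(F)$ for some
tensor equivalence $F:\A\to\A'$.
\item[(iii)] For tensor equivalences $F,F':\A\to\A'$, every isomorphism
$\tau:P(F)\to P(F')$ is induced by a tensor isomorphism $F\to F'$, which is
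unique up to $T$.
\end{enumerate}
\end{prop}

\begin{proof}
In each part we apply $(*)$ to one factor, indexed by $o\in I$, and then apply
Lemma \ref{full} to every factor.

(i) Let $(\B,\prod_j L_j)$ be a pair. By $(*)$ we may assume that $\B=\cZ(\D)$.
Write $L_j\cong L(\M_j)$, and take $\A=\D^*_\M$ with $\M=\bigoplus_j\M_j$.

(ii) An equivalence $(\alpha,\lambda)$ matches the factors, so it identifies
$I$ with $I'$. Write $\A=\D^*_\M$ and $\A'=(\D')^*_{\M'}$ as in (\ref{corner}).
By $(*)$, applied to $(\alpha,\lambda_o)$, we may assume that $\D=\D'$ and
$\alpha=\id$. Each $\lambda_j$ is then $L(E_j)$ for a module equivalence
$E_j:\M_j\to\M'_j$. Take $F$ to be conjugation by $\bigoplus_j E_j$.

(iii) The existence of $\tau$ shows that $F$ and $F'$ induce the same bijection
$I\cong I'$. In the notation of (ii), $F$ restricts to $f:\D\to\D'$ and
$E:\M\to\M'$. The isomorphisms $E(M\otimes X)\cong E(M)\otimes F(X)$ identify
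$F$ with conjugation by $E$. Define $f'$ and $E'$ in the same way. By $(*)$,
$\tau$ is induced by a tensor isomorphism $f\to f'$. Using $f$ and this
isomorphism as identifications, we may assume that $f=f'=\id_\D$ and
$\tau=\id$. Now $E$ and $E'$ are $\D$-module equivalences with $L(E)=L(E')$, so
they are isomorphic on each $\M_j$. An isomorphism $E\cong E'$ gives a tensor
isomorphism $F\cong F'$. Since the former commutes with the action of $\D$, the
latter induces the identity on $\cZ(\D)$, as required.

For uniqueness, let $\theta$ be a tensor automorphism of $\id_\A$ with
$P(\theta)=\id$. By $(*)$, $\theta$ is trivial on $\D$. On the indecomposable
module category $\A_{oj}$ it is therefore a module automorphism of the identity,
hence a scalar $s_j$. Since $\A_{oi}\otimes\A_{ij}\subset\A_{oj}$, it equals
$s_j/s_i$ on $\A_{ij}$. Thus $\theta\in T$.
\end{proof}

\begin{coro}\label{lift}
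Every pair with $G$-action is equivariantly equivalent to $P(\A)$ for some
multifusion category $\A$ with a projective action. The class $\omega(\A)$
depends only on the pair and its action.
\end{coro}

\begin{proof}
By the three parts of Proposition \ref{recon}, we may assume in turn that the
pair is $P(\A)$, that $g$ acts by $P(F_g)$, and that the structure isomorphisms
of the action are $P(\mu_{g,h})$. The two composites in (\ref{defect}) have the
same image under $P$, so they differ by an element of $T$.

Suppose that $(\A',F',\mu')$ is a second choice. By part (ii) we may assume that
$\A'=\A$ and that the equivariant equivalence $P(\A)\to P(\A')$ is the identity,
with some equivariant structure $P(F_g)\cong P(F'_g)$. Lift this structure to
isomorphisms $F_g\cong F'_g$ by part (iii), and use them as identifications.
Then $P(\mu)=P(\mu')$, so $\mu$ and $\mu'$ differ by a cochain $G^2\to T$. The
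two defects are therefore cohomologous.
\end{proof}

\section{Isomorphism $\eta_\E:\Ker(\phi_\E)\to\HH^4(G,\K^\times)$}\label{iso}

Let $[\B]\in\Ker(\phi_\E)$. Then $\B$ is the center of a fusion category
\cite[Proposition 5.8]{DMNO}, so it contains a Lagrangian algebra $L_0$. The
algebra $\prod_{g\in G}g(L_0)$ is $G$-equivariant via the isomorphisms
$h(g(L_0))\cong(hg)(L_0)$. By Corollary \ref{lift}, there is a multifusion
category $\A$ with a projective action such that
\begin{equation}\label{present}
\B\simeq\cZ(\A)\text{ equivariantly,}\qquad I\cong G\text{ as a $G$-set.}
\end{equation}

\begin{lemm}\label{welldef}
There is a unique homomorphism $\eta_\E:\Ker(\phi_\E)\to\HH^4(G,\K^\times)$
such that $\eta_\E([\cZ(\A)])=\omega(\A)$ for every multifusion category $\A$
with a projective action.
\end{lemm}

\begin{proof}
Suppose that $\cZ(\A)\simeq\B\simeq\cZ(\A')$ equivariantly. By Corollary
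\ref{lift}, the pair $(\B,L_\A\times L_{\A'})$ is $P(\C)$ for some $\C$ with a
projective action. The summands of the unit of $\C$ are indexed by
$I\sqcup I'$, and (\ref{sub}) gives equivariant equivalences
$P(\C_I)\simeq P(\A)$ and $P(\C_{I'})\simeq P(\A')$. By Corollary \ref{lift} and
Lemma \ref{formal}(i),
\[
\omega(\A)=\omega(\C_I)=\omega(\C)=\omega(\C_{I'})=\omega(\A').
\]
So $\omega(\A)$ is an invariant of $\B$ with its action. By (\ref{present}) it
is defined whenever $[\B]\in\Ker(\phi_\E)$, and by Lemma \ref{formal}(ii) it is
additive. It vanishes on the center of a fusion category with $G$-action, where
$t=1$. Hence it respects the relation (\ref{relation}).
\end{proof}

\begin{lemm}\label{inj}
The homomorphism $\eta_\E$ is injective.
\end{lemm}

\begin{proof}
Let $\eta_\E([\B])=0$, and choose $\A$ as in (\ref{present}). By Lemma
\ref{formal}(iii), the defect is a coboundary. After rescaling $\mu$ we have an
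ordinary action on $\A$ that induces the same action on $\cZ(\A)$. By Lemma
\ref{trivial}, $[\B]$ is trivial.
\end{proof}

\begin{prop}\label{surj}
The homomorphism $\eta_\E$ is surjective.
\end{prop}

\begin{proof}
Let $I=G$ with the left regular action, and let $T=T_I$. By Lemma
\ref{formal}(iii), it suffices to realize each class in $\HH^3(G,T)$ by a
defect. The group $T$ is divisible and $|G|$ annihilates $\HH^3(G,T)$. Hence the
class is represented by a cocycle $t$ with values in the finite module
$T_0=\{s\in T\mid s^{|G|}=1\}$. Embed $T_0$ in the finite coinduced module
$Q=\mathrm{Map}(G,T_0)$. Since $\HH^3(G,Q)=0$, we have $t=\partial q$ for some
$q:G^2\to Q$.

Consider the triples $(i,\chi,j)$ with $i,j\in I$ and
$\chi\in\Hom(Q,\K^\times)$ such that $\chi(s)=s_i/s_j$ for all $s\in T_0$. They
are the arrows of a finite groupoid, with composition
\[
(i,\chi,j)(j,\chi',l)=(i,\chi\chi',l).
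\]
This groupoid is connected, because characters of $T_0$ extend to $Q$. So the
vector spaces graded by its arrows form a multifusion category $\A$, and $G$
acts strictly on $\A$ by $F_g(i,\chi,j)=(gi,g\chi,gj)$.

Let $x\in Q$ act on the simple object $(i,\chi,j)$ by the scalar $\chi(x)$. This
is a $G$-equivariant homomorphism from $Q$ to the tensor automorphisms of
$\id_\A$, and it extends the usual action of $T_0$. Put $\mu_{g,h}=q(g,h)$. Then
(\ref{defect}) holds with defect $\partial q=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{extra}]
By Lemma \ref{inj} and Proposition \ref{surj}, $\eta_\E$ is an isomorphism.
With (\ref{splitting}) this gives $\W(\E)\cong\W\oplus\HH^4(G,\K^\times)$, and
by Lemma \ref{welldef} no auxiliary choice is involved.

Restricting a projective action along a homomorphism of groups pulls back its
defect. Restriction also commutes with $\phi_\E$ and its section, which proves
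Corollary \ref{extra}(i). Two presentations of a Tannakian category as $\Rep(G)$
differ by a group isomorphism, unique up to conjugation, so the isomorphism of
Theorem \ref{main} depends only on $\E$.

Finally, the category in Proposition \ref{surj} has $\A_{oo}=\vvec_K$ with
$K=\Hom(Q/T_0,\K^\times)$, and $\cZ(\A)\simeq\cZ(\A_{oo})$. This proves
Corollary \ref{extra}(ii).
\end{proof}

\begin{remk}
The extra factor $\cZ(\D^\op)$ in the proof of Lemma \ref{trivial} cannot in
general be dropped. An Ising category induces an action of $G=\Z/2$ on
$\cZ(\vvec_{\Z/2})$ that exchanges its two Lagrangian algebras. The class of
this action is trivial, since $\HH^4(\Z/2,\K^\times)=0$. But there is no
equivariant Lagrangian algebra, so the action does not come from an action on a
fusion category. Thus, with the conventions of Section \ref{witt}, the
implication (1)$\Rightarrow$(2) of \cite[Theorem 3.5]{JOY} holds only after
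stabilization as in (\ref{relation}).
\end{remk}

\end{document}
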